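\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\M}{{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\T}{{\mathfrak T}}
\newcommand{\J}{{\mathfrak J}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\title[The residue of projections by doubling]{The residue of projections
in Boutet de Monvel's calculus: a proof by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Gaarde's theorem that projections in Boutet de
Monvel's calculus have noncommutative residue zero. After a constant
diagonal block has been added, such a projection is conjugate, modulo
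smoothing operators, to one that is a multiplication operator near the
boundary. The latter extends by reflection to the double of the manifold,
where Wodzicki's theorem applies. The reduction uses neither the
$K$-theory of the calculus nor the structure of its $C^*$-closure.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact manifold of dimension $n$ with boundary $\partial X$,
and let $E\to X$ and $F\to\partial X$ be complex vector bundles. The
calculus of Boutet de Monvel \cite{BdM71} consists of the polyhomogeneous
Green operators
\begin{equation}\label{eq:green}
 A=\begin{pmatrix}P_++G&K\\ T&S\end{pmatrix}
 \quad\text{on}\quad C^\infty(X,E)\oplus C^\infty(\partial X,F).
\end{equation}
Here $P_+$ is the truncation to $X$ of a pseudodifferential operator
($\psi$do) satisfying the transmission condition; $G$, $K$, $T$ are
singular Green, Poisson and trace operators; and $S$ is a $\psi$do on
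$\partial X$. Fedosov, Golse, Leichtnam and Schrohe \cite{FGLS96} showed
that the noncommutative residue
\begin{equation}\label{eq:res}
 \res_X(A)=\frac1{(2\pi)^n}\int_{S^*X}\tr p_{-n}
 +\frac1{(2\pi)^{n-1}}\int_{S^*\partial X}
 \big[\tr(\tr_ng)_{1-n}+\tr s_{1-n}\big]
\end{equation}
is a trace on this algebra. In the formula, $p$, $g$, $s$ are the symbols
of $P$, $G$, $S$, the normal trace is written $\tr_n$, and the subscripts
$-n$ and $1-n$ are degrees of homogeneity. The signs are those of
\cite[(1.5)]{GS01}.

On a closed manifold, a $\psi$do projection has residue zero by a theorem
of Wodzicki \cite{Wod84}. Gaarde \cite{Gaa14} deduced from this the same
statement for Green operators, in response to a question about sectorial
projections and zeta values raised in \cite{GG08}. We give a more
elementary deduction (Theorem \ref{thm:main}).

\medskip

Gaarde's proof, the only earlier one we know of, starts from a
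decomposition of the $K_0$-group of the calculus due to Melo, Schick and
Schrohe \cite{MSS06}. That decomposition is obtained, through mapping
cones and six-term sequences, from the kernel and range of the boundary
symbol on the $C^*$-closure, as determined by Melo, Nest and Schrohe
\cite{MNS03}. Generators of $K_0$ are then realized as sectorial
projections of auxiliary elliptic operators.

We use none of these results, and work with the given projection instead.
Its boundary symbol is joined to a matrix function by an explicit path of
idempotents. Since nearby idempotents are conjugate, following the path
conjugates the projection into one that can be doubled. Beyond the basic
rules of the calculus, this needs only Coburn's theorem on the unilateral
shift. As in \cite{Gaa14}, the case of closed manifolds is taken as known.

Several ideas are borrowed. Making an operator trivial near the boundary is
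the method of Atiyah and Bott \cite{AB64} and of Boutet de Monvel
\cite{BdM71} for the index problem. Lemma \ref{lem:path} is a concrete
form of the vanishing of $K$-theory for the reduced Toeplitz algebra,
whose role in the calculus was recognized in \cite{MNS03}. We prove it in
full by a variant of Cuntz's homotopy of isometries \cite{Cun84}, using
the standard isometric dilation \cite{SF70} of a line segment of
contractions. Lemma \ref{lem:lift}(i) and the removal of the bundle $F$
also have counterparts in \cite{MNS03}, and are proved here as well.

\medskip

Throughout, a projection is an idempotent; it need not be self-adjoint.

\section{Preliminaries and notation}

As in \cite{Gaa14}, let $\mathscr A$ be the $*$-algebra of operators
\eqref{eq:green} of order and class zero on
$L_2(X,E)\oplus H^{-1/2}(\partial X,F)$, and $\mathfrak A$ its norm
closure. Since $\mathscr A$ is closed under holomorphic functional
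calculus (see \cite[Section 1.1]{MNS03}), a projection in
$\M_m(\mathfrak A)$ is conjugate to one in $\M_m(\mathscr A)$, and its
residue is by definition the residue of the latter. This definition is our
only use of $\mathfrak A$.

\medskip

Put $H=L_2(\R_+)$. For $f\in C(\R\cup\{\infty\})$, let $f(D)_+$ be the
compression to $H$ of the Fourier multiplier $f(D)$. With
$z(\tau)=(\tau+i)/(\tau-i)$, the Laguerre functions with Fourier
transforms $\sqrt2\,(1+i\tau)^{-1}z(\tau)^k$, $k\ge0$, form an orthonormal
basis of $H$. In this basis $v=z(D)_+$ is the unilateral shift. Let $\T$
be the $C^*$-algebra generated by $v$. We use Coburn's theorem
\cite{Cob67}, \cite[Section 3.5]{Mur90} in the following form.
\begin{itemize}
\item[(C)] $\T$ consists of the operators $f(D)_++\text{compact}$, and the
map taking such an operator to $f$ is a $*$-homomorphism. For every
isometry $V$ on a Hilbert space there is a unique unital
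$*$-representation of $\T$ with $v\mapsto V$.
\end{itemize}
Let $\chi:\T\to\C$ be the character given by $f(\infty)$, and let
$\T_0=\ker\chi$. Then $\chi(v)=1$, and $\T_0$ is the closed algebra
generated by $v-1$ and $v^*-1$. Homomorphisms are applied to matrices
entry by entry.

\medskip

Fix a collar $\partial X\times[0,1]$ with coordinates $(x',x_n)$. A
\emph{cut-off function} is a smooth function $X\to[0,1]$ that is supported
in the collar and equals $1$ near $\partial X$. Let $\B$ be the algebra of
scalar operators $P_++G$ of order and class zero, \emph{modulo smoothing
operators}. The residue is a trace on each $\M_m(\B)$.

An element $A\in\M_m(\B)$ has a principal symbol $\sigma(A)=p_0$ on
$S^*X$, and a principal boundary symbol on $Y=S^*\partial X$,
\[
 \gamma(A)(x',\xi')=p_0(x',0,\xi',D)_++g_0(x',\xi',D),
\]
whose second term is compact. By the transmission condition,
$\gamma(A)\in C(Y,\M_m(\T))$ and
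\begin{equation}\label{eq:beta}
 \chi\big(\gamma(A)(x',\xi')\big)=p_0(x',0,0,\pm1),
\end{equation}
which is a smooth function of $x'$ alone.\footnote{The text is written for
$n\ge2$. If $n=1$, then $G,K,T,S$ are smoothing and can be discarded. In
that case take $Y=\partial X$ and define $\gamma(A)$ as the right-hand
side of \eqref{eq:beta}. Lemma \ref{lem:lift}(ii) still holds, and Lemma
\ref{lem:normal} follows from Step 2 of its proof alone.}
We need two standard rules of the calculus \cite{BdM71,Gru96,RS82}.
\begin{itemize}
\item[(B1)] The maps $\sigma$ and $\gamma$ are homomorphisms. If
$\sigma(A)$ and $\gamma(A)$ are invertible at every point, then $A$ has a
parametrix, that is, an inverse in $\M_m(\B)$.
\item[(B2)] If $G$ is a singular Green operator and $\psi$ is a cut-off
function, then $(1-\psi)G$ is smoothing.
\end{itemize}
Wodzicki's theorem \cite[7.12]{Wod84}, for which see also
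\cite[Section 2]{BL99}, reads:
\begin{itemize}
\item[(W)] A classical $\psi$do projection of order zero on a closed
manifold has residue zero.
\end{itemize}

Finally, we recall a familiar identity. For idempotents $p,q$ in a unital
algebra, $1+(2q-1)(p-q)=qp+(1-q)(1-p)$, and hence
\begin{equation}\label{eq:conj}
 (1+b)\,p=q\,(1+b),\qquad\text{where } b=(2q-1)(p-q).
\end{equation}

\section{Conjugation and the residue}

We begin with the boundary symbol. Operators on
$H^\infty=H\oplus H\oplus\cdots$ are infinite matrices of operators on
$H$. We call a bounded matrix \emph{numerical} if its entries are
multiples of the identity. One example is $d=\diag(1,0,1,0,\dots)$; its
upper left $2k\times2k$ block is denoted by $d_k$.

Let $\J$ be the norm closure of the finite matrices with entries in
$\T_0$. This $C^*$-algebra is stable under left and right multiplication
by numerical matrices, because their rows and columns are square summable.

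\begin{lemma}\label{lem:path}
Let $a\in C(Y,\M_m(\T))$ be idempotent, and put $\beta=\chi(a)$. There is
a norm continuous path of idempotents $q_t\in C(Y,\mathcal L(H^\infty))$,
$0\le t\le1$, with
\[
 q_0=a\oplus d,\qquad q_1=\beta\oplus d,\qquad q_t-q_1\in C(Y,\J).
\]
\end{lemma}

\begin{proof}
Put $c_t=(1-t)v+t$ and $s_t=\sqrt{t(1-t)}\,(v-1)$. From $v^*v=1$ we get
$c_t^*c_t+s_t^*s_t=1$, so
\[
 V_t(h_0,h_1,h_2,\dots)=(c_th_0,\,s_th_0,\,h_1,\,h_2,\dots)
\]
is an isometry of $H^\infty$. By (C) there is a representation $\rho_t$ of
$\T$ with $\rho_t(v)=V_t$. The matrix $V_1$ is numerical, and
$V_t-V_1\in\J$. Consequently $\rho_t(b)-\rho_1(b)$ lies in $\J$ and is
norm continuous in $t$. This is clear when $b$ is a polynomial in $v$ and
$v^*$, and follows for all $b\in\T$ because the $\rho_t$ are contractive.
For the same reason $\rho_t(a(y))$ is jointly continuous in $(t,y)$.

For $b\in\T$, let $\hat b$ be the matrix of $b$ in the Laguerre basis,
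viewed as a numerical matrix on $H^\infty$. Then $V_0=v\oplus\hat v$ and
$V_1=1\oplus\hat v$. After a reordering of the summands, the uniqueness in
(C) gives
\[
 \rho_0(a)=a\oplus\hat a,\qquad \rho_1(a)=\beta\oplus\hat a.
\]
It remains to make the second block constant. As $\hat a$ is idempotent,
the numerical matrix
\[
 r=\begin{pmatrix}\hat a&1-\hat a\\ 1-\hat a&\hat a\end{pmatrix}
 \quad\text{satisfies}\quad r^2=1,\quad
 r\big(\hat a\oplus(1-\hat a)\big)r=1\oplus0 .
\]
Take $q_t=(1_m\oplus r)\big(\rho_t(a)\oplus(1-\hat a)\big)(1_m\oplus r)$,
and reorder the summands so that the infinite block $1\oplus0$ becomes
$d$.
\end{proof}

The next lemma takes us from boundary symbols back to operators. All norms
of symbols are supremum norms.

\begin{lemma}\label{lem:lift}
{\rm(i)} Every element of $C(Y,\T_0)$ is a limit of symbols $\gamma(B)$
with $B\in\B$.

{\rm(ii)} If $B\in\M_m(\B)$ and $\|\gamma(B)\|<1$, then $1+\varphi B$ is
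invertible in $\M_m(\B)$ for some cut-off function $\varphi$.
\end{lemma}

\begin{proof}
(i) Let $h\in C^\infty(Y)$ and $f\in C_c^\infty(\R)$, and let $\varphi$ be
a cut-off function. The homogeneous symbol
$\varphi(x)\,h(x',\xi'/|\xi'|)\,f(\xi_n/|\xi'|)$ vanishes in a conic
neighborhood of $\xi'=0$. It is therefore smooth for $\xi\ne0$ and defines
a $\psi$do with the transmission property, whose boundary symbol is
$hf(D)_+$. Approximating $z-1$ and $\bar z-1$ uniformly by such $f$, we
see that the closure of the algebra $\gamma(\B)$ contains $h(v-1)$ and
$h(v^*-1)$. Hence it contains $hb$ for all $b\in\T_0$, and these elements
span a dense subspace of $C(Y,\T_0)$.

(ii) The homomorphism in (C) is contractive, so
$\|\sigma(B)(x',0,\xi)\|\le\|\gamma(B)\|$ for $\xi'\neq0$, and by
continuity for all $\xi\ne0$. Thus $\|\varphi\,\sigma(B)\|<1$ if $\varphi$
is supported close enough to $\partial X$. Both symbols
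$1+\varphi\,\sigma(B)$ and $1+\gamma(B)$ of $1+\varphi B$ are then
invertible, and (B1) applies.
\end{proof}

We can now put a projection in a normal form that has no singular Green
part, not even in lower orders.

\begin{lemma}\label{lem:normal}
Let $A\in\M_m(\B)$ be idempotent. For some $k$, the element $A\oplus d_k$
is conjugate in $\M_{m+2k}(\B)$ to
\begin{equation}\label{eq:normal}
 Q_+=\psi\beta+(1-\psi)P_+,
\end{equation}
where $\psi$ is a cut-off function, $\beta=\beta(x')$ is a smooth
idempotent matrix function, and $P$ is a $\psi$do of order zero.
\end{lemma}

\begin{proof}
\emph{Step 1: bringing the boundary symbol close to a matrix function.}
Apply Lemma \ref{lem:path} to $a=\gamma(A)$. Choose $0=t_0<\dots<t_l=1$ so
that the elements
\[
 b_j=(2q_{t_j}-1)(q_{t_{j-1}}-q_{t_j})\in C(Y,\J)
\]
have norm less than $1$. Then $w=(1+b_l)\cdots(1+b_1)$ is invertible, and
$wq_0w^{-1}=q_1$ by \eqref{eq:conj}.

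Since $Y$ is compact, each $b_j$ is the uniform limit of its finite upper
left blocks. Given $\varepsilon>0$, Lemma \ref{lem:lift}(i) therefore
provides $k$ and $B_1,\dots,B_l\in\M_{m+2k}(\B)$ with
$\|(\gamma(B_j)\oplus0)-b_j\|<\varepsilon$. For small $\varepsilon$ we
have $\|\gamma(B_j)\|<1$, and Lemma \ref{lem:lift}(ii) gives an invertible
element
\[
 U=(1+\varphi_lB_l)\cdots(1+\varphi_1B_1).
\]
Put $A'=U(A\oplus d_k)U^{-1}$. As $\varepsilon\to0$, we have
$\gamma(U)\oplus1\to w$, and so $\gamma(A')\oplus d\to q_1$. Fix
$\varepsilon$ so small that
$\|(2q_1-1)((\gamma(A')\oplus d)-q_1)\|<1$. Writing from now on
$\beta=\chi(a)\oplus d_k$, we obtain
\begin{equation}\label{eq:close}
 \|(2\beta-1)(\gamma(A')-\beta)\|<1 .
\end{equation}

\emph{Step 2: making the operator equal to that function near
$\partial X$.}
By \eqref{eq:beta}, $\beta$ is a smooth idempotent matrix function on
$\partial X$. Extend it to the collar independently of $x_n$, and then to
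$X$ in any smooth way. By \eqref{eq:close} and Lemma \ref{lem:lift}(ii),
\[
 Z=1+\varphi\,(2\beta-1)(A'-\beta)
\]
is invertible for some cut-off function $\varphi$. Choose a cut-off
function $\psi$ with $\psi\varphi=\psi$. Since $\psi\beta^2=\psi\beta$, we
have $\psi Z=\psi\big(\beta A'+(1-\beta)(1-A')\big)$, and therefore
\[
 \psi ZA'=\psi\beta A'=\psi\beta Z .
\]
Thus $A''=ZA'Z^{-1}$ satisfies $\psi A''=\psi\beta$. If we write
$A''=P_++G$, then $(1-\psi)A''=(1-\psi)P_+$ in $\M_{m+2k}(\B)$ by (B2).
The sum of these two identities is \eqref{eq:normal}.
\end{proof}

\begin{thm}[Gaarde]\label{thm:main}
Every projection in Boutet de Monvel's algebra $\mathscr A$, or in its
norm closure $\mathfrak A$, has noncommutative residue zero. The same
holds for matrices over these algebras.
\end{thm}

\begin{proof}
The bundles $E$ and $F$ are arbitrary, so matrices need no separate
treatment. By the definition of the residue on $\mathfrak A$, it suffices
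to consider a projection $A\in\mathscr A$.

We first remove the bundles. Let $K_0$ be a scalar Poisson operator of
order zero whose principal symbol-kernel is $e^{-x_n}$ for $|\xi'|=1$.
Then $K_0^*K_0$ is an elliptic $\psi$do on $\partial X$. Composing its
parametrix with $K_0^*$ gives a left inverse of $K_0$ modulo smoothing
operators. Now embed $E$ and $F$ as direct summands of trivial bundles,
and put $J(u,f)=(u,K_0f)\in C^\infty(X,\C^m)$, with $K_0$ acting on each
component. Then $J$ is a Green operator of order and class zero, and there
is another one, $J'$, with $J'J-1$ smoothing. Hence $JAJ'$ is an
idempotent of $\M_m(\B)$. The trace property, applied on the direct sum of
the bundles involved, gives
\[
 \res_X(JAJ')=\res_X(J'JA)=\res_X(A).
\]

Apply Lemma \ref{lem:normal} to $JAJ'$. The constant matrix $d_k$ has
residue zero, and a trace is invariant under conjugation. So
$\res_X(A)=\res_X(Q_+)$ with $Q_+$ as in \eqref{eq:normal}, and for $Q_+$
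only the first integral in \eqref{eq:res} is present.

Let $2X$ be the double of $X$, with the smooth structure given by the
collar. Over the interior of $X$, the complete symbol of $Q$ is idempotent
under the composition of symbols, and near $\partial X$ it equals
$\beta(x')$. This symbol and its mirror image therefore fit together to
define a classical $\psi$do $\widetilde Q$ of order zero on $2X$, with
$\widetilde Q^2-\widetilde Q$ smoothing. By Lemma \ref{lem:riesz},
$\widetilde Q$ differs from a $\psi$do projection $\Pi$ by a smoothing
operator. The residue density is invariant under diffeomorphisms, so the
two halves of $2X$ contribute equally to the residue of $\widetilde Q$.
By (W),
\[
 2\res_X(A)=2\res_X(Q_+)=\res_{2X}(\widetilde Q)=\res_{2X}(\Pi)=0 .
 \qedhere
\]
\end{proof}

The theorem applies to the sectorial projection of an elliptic boundary
problem whenever that projection belongs to the calculus. In general it
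does not \cite{GG08}, and the argument above says nothing about the
generalized residue in that case.

\appendix
\section{Appendix}

We include the proof of the following standard fact.

\begin{lemma}\label{lem:riesz}
Let $Q$ be a classical $\psi$do of order zero on a closed manifold, and
suppose that $N=Q^2-Q$ is smoothing. Then there is a projection $\Pi$ such
that $\Pi-Q$ is smoothing.
\end{lemma}

\begin{proof}
As $N$ is compact on $L_2$, the spectrum of $Q$ is countable. Choose a
circle $\Gamma$ with center $1$ and radius less than $1$ that avoids it,
and let $\Pi=\frac1{2\pi i}\int_\Gamma(\lambda-Q)^{-1}d\lambda$ be the
Riesz projection. Put $R_\lambda=Q/(\lambda-1)+(1-Q)/\lambda$ and
$\mu=\lambda^2-\lambda$. Then $(\lambda-Q)R_\lambda=1-\mu^{-1}N$, whence
\[
 (\lambda-Q)^{-1}=R_\lambda+\mu^{-1}R_\lambda N
 +\mu^{-2}N(\lambda-Q)^{-1}N .
\]
The first term contributes $Q$ to $\Pi$. The other two contribute $Q'N$
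and $NCN$, with $Q'$ a $\psi$do and $C$ bounded on $L_2$, and both of
these are smoothing.
\end{proof}

\end{document}
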